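\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Davis' Conjecture for Large Times]{Davis' Conjecture on Brownian Exit Times Holds Uniformly for Large Times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Davis conjectured in 1979 that, among all simply connected plane domains of conformal radius one, the disc minimises the probability that Brownian motion survives until a given time $t$. This is false for small $t$, and it is known for each individual domain beyond a time which depends on that domain. We prove that there is an absolute constant $t_0$ such that the conjecture is true for every $t\ge t_0$. The result holds for all holomorphic functions on the disc, without univalence or growth assumptions, and it comes with a stability estimate.

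We also show that the opposite extremal problem behaves differently: there is no time at which the Koebe domain maximises the survival probability.
\end{abstract}

\maketitle

\section{Introduction}

In his survey \cite{Davis}, Davis proposed to measure the size of a plane domain by the law of the time that Brownian motion needs to leave it. Let $(B_s)_{s\ge0}$ be a planar Brownian motion started at $0$ and let $\tau$ be its exit time from the unit disc $\bbD$. For a holomorphic function $f$ on $\bbD$ consider L\'evy's time change
\[
	\nu(f):=\int_0^\tau |f'(B_s)|^2\dx s .
\]
If $f$ is \emph{schlicht}, i.e., univalent with $f(0)=0$ and $f'(0)=1$, then $\nu(f)$ has the law of the exit time from the \emph{schlicht domain} $f(\bbD)$. Davis conjectured that
\begin{equation}\label{eq:davis}
	\bbP(\nu(f)>t)\ \ge\ \bbP(\tau>t)
\end{equation}
for all schlicht $f$ and all $t>0$. He also asked in which sense the Koebe function is the largest schlicht function from this point of view.

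McConnell \cite{McConnell} proved corresponding inequalities for moments, but observed that \eqref{eq:davis} fails for small $t$; a general explanation of this failure is given in \cite{BBM21}. Betsakos, Boudabra and Markowsky \cite[Theorem~2]{BBM22} then showed that every schlicht $f$ satisfies \eqref{eq:davis} beyond a time which depends on $f$. At the other end of the class, the recent preprint \cite{Hayman} relates the long-time survival probability to the Hayman index and identifies the Koebe domain as the asymptotic maximiser.

These long-time results concern one domain at a time. In the terminology of \cite{GM}, they are statements of \emph{individual} rather than \emph{uniform} eventual domination. They leave open whether the extremal problem has the conjectured solution at any fixed time: to the best of our knowledge, no $t$ was known for which \eqref{eq:davis} holds for all schlicht $f$. We show that it holds for all $t$ beyond an absolute constant, and even for all holomorphic $f$ with $|f'(0)|=1$ (Theorem~\ref{thm:main}). For the Koebe domain, the uniform statement turns out to be false at every time (Theorem~\ref{thm:koebe}).

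Two classical mechanisms enter the proof. The first is the conformal transplantation of P\'olya and Szeg\H{o} \cite{PS}, which shows that the disc has the largest principal eigenvalue among schlicht domains. The second is that a strict inequality between principal eigenvalues, combined with a smoothing property, yields domination for large times; see \cite[Section~3]{GM} for an abstract version. Together they handle functions of moderate growth that stay away from the identity. Most of our work goes into the remaining functions: those close to the identity, for which the eigenvalue gap closes, and those of rapid growth, for which there is no smoothing. We do not determine the optimal threshold $t_0$.

\subsection*{Organisation of the article}

Section~\ref{sec:examples} illustrates the problem by two examples. In Section~\ref{sec:main} we prove a comparison theorem for weights of logarithmic growth and deduce our main result from it. Section~\ref{sec:applications} treats general plane domains, a coefficient estimate, and the Koebe domain.

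\section{Two motivating examples}\label{sec:examples}

Throughout, $\lambda\approx 2.89$ is the principal Dirichlet eigenvalue of $-\frac12\Delta$ on $\bbD$.

\subsection{The strip}

The schlicht function $f(z)=\frac12\log\frac{1+z}{1-z}$ maps $\bbD$ onto the strip $\{|\operatorname{Im}z|<\pi/4\}$. The boundary of the strip is closer to the origin than that of the disc. Accordingly, as $t\to0$,
\[
	t\log\bbP(\nu(f)\le t)\to-\tfrac12(\pi/4)^2,\qquad t\log\bbP(\tau\le t)\to-\tfrac12 ,
\]
so \eqref{eq:davis} fails for small $t$. This is McConnell's example. On the other hand, $\bbP(\nu(f)>t)$ decays like $e^{-2t}$ and $\bbP(\tau>t)$ decays like $e^{-\lambda t}$. Since $2<\lambda$, inequality \eqref{eq:davis} holds for large $t$.

\subsection{Functions close to the identity}

Let $f'(z)=1+\varepsilon z^n$ with $0<\varepsilon\le1$ and $f(0)=0$. These functions are schlicht. As $\varepsilon\to0$ or $n\to\infty$, the principal eigenvalue of $f(\bbD)$ tends to $\lambda$. A comparison of decay rates alone therefore gives no bound on the time from which \eqref{eq:davis} holds. One has to control the coefficient of the leading exponential and the contribution of all higher eigenvalues, with an error which is no larger than the gain. The mean of $|f'|^2$ over the circle of radius $r$ is $1+\varepsilon^2r^{2n}$, so the gain is only quadratic in $\varepsilon$, and it concentrates at the boundary for large $n$. Both features are reflected in the estimates below.

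\section{Davis' inequality for large times}\label{sec:main}

\subsection{Notation and tools}

We write $\bbP_x$ for the law of Brownian motion started at $x$, and $\bbP=\bbP_0$. Integrals without a domain are area integrals over $\bbD$. Set
\[
	\delta(z):=1-|z|,\qquad \ell(z):=1+\log\frac1{\delta(z)},\qquad p(t):=\bbP(\tau>t).
\]
For a continuous weight $w\ge0$ on $\bbD$ let $T_w:=\int_0^\tau w(B_s)\dx s$. The letters $c$ and $C$ denote positive constants which may change from line to line; they are absolute unless a subscript indicates otherwise.

\subsubsection*{The heat kernel of the disc}
Let $q_t(x,y)$ be the Dirichlet heat kernel of $\frac12\Delta$ on $\bbD$, let $G$ denote both the Green function and the Green operator, and let $\varphi>0$ be the ground state with $\int\varphi^2=1$. Thus $\varphi$ is radial, $\varphi\asymp\delta$ and $G(0,y)=\frac1\pi\log\frac1{|y|}\ge\frac1\pi\delta(y)$. For $t\ge1$ we have the standard estimates
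\begin{equation}\label{eq:disc}
	q_t(0,y)\asymp e^{-\lambda t}\varphi(y),\qquad \bbP_y(\tau>t)\asymp e^{-\lambda t}\varphi(y),\qquad |p'(t)|\le Ce^{-\lambda t};
\end{equation}
see \cite[Chapter~4]{Davies}.

\subsubsection*{Two Hilbert spaces}
Let $H$ be the real space $H_0^1(\bbD)$ with inner product $\langle g,h\rangle=\frac12\int\nabla g\cdot\nabla h$. Hardy's inequality states that $\norm{h/\delta}_{L^2}\le C\norm{h}_H$. Applying the planar Sobolev inequality $\norm{g}_{L^2}\le C\norm{\nabla g}_{L^1}$ to $g=h^2/\delta$ for test functions $h$, and then Hardy's inequality, we also obtain
\begin{equation}\label{eq:hardy}
	\norm{h^2/\delta}_{L^2}\le C\norm{h}_H^2\qquad(h\in H).
\end{equation}
Let $X$ be the real space $L^2(\bbD,\delta^2\dx A)$. For $w\in X$ we define a self-adjoint operator $K_w$ on $H$ and vectors $g_w,k_w\in H$ by
\[
	\langle K_wh,\tilde h\rangle=\int wh\tilde h,\qquad \langle g_w,h\rangle=\int wh,\qquad \langle k_w,h\rangle=\int G(0,\cdot)\,wh .
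\]
All three objects depend linearly on $w$ and have norm at most $C\norm{w}_X$. This follows, respectively, from \eqref{eq:hardy}, from Hardy's inequality, and from $G(0,\cdot)/\delta\in L^4$ together with $H\subseteq L^4$. Each $K_w$ is compact, since this is true for bounded $w$ and bounded functions are dense in $X$.

\subsection{Weights of logarithmic growth}

We begin with a result which does not involve holomorphic functions.

\begin{theorem}\label{thm:weights}
For every $M\ge1$ there exist $t_M,c_M>0$ with the following property. Let $a:\bbD\to[0,\infty)$ be continuous and satisfy these assumptions:
\begin{itemize}
	\item \emph{Mean value assumption:} the mean of $a$ over each circle $\{|z|=r\}$, $0<r<1$, is at least $1$;
	\item \emph{Growth assumption:} $a\le M\ell$.
\end{itemize}
Set $N(a):=\int(a-1)^2\varphi^2$. Then
\[
	\bbP(T_{a^2}>t)\ge\big(1+c_M\,t\,N(a)\big)\,p(t)\qquad\text{for all }t\ge t_M .
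\]
\end{theorem}

Let us comment on the assumptions. The mean value assumption is imposed on $a$ rather than on the weight $a^2$. Hence the circular means of $a^2$ exceed $1$ by at least the mean of $(a-1)^2$, and this surplus will pay for all second order errors. The growth assumption fails for $a=|f'|$, even for most schlicht functions. We will instead apply the theorem to the minorant $a=(1+\log|f'|)_+$.

The proof requires three lemmas. For $t>0$ let $\Phi_t(x):=x^{-2}e^{-t/x}$ if $x>0$ and $\Phi_t(x):=0$ if $x\le0$, and define
\[
	F_t(w):=\langle k_w,\Phi_t(K_w)g_w\rangle\qquad(w\in X).
\]

\begin{lemma}\label{lem:representation}
If $w$ is continuous and $0\le w\le \mathrm{const}\cdot\ell^2$, then $\bbP(T_w>t)=F_t(w)$ for all $t>0$.
\end{lemma}

\begin{proof}
The weight belongs to $L^s$ for all $s<\infty$. Hence $g_w=Gw$ is bounded, and we have $K_wh=G(wh)$ and $\langle k_w,h\rangle=G(wh)(0)$ for $h\in H$. Kac's moment formula \cite{FP} states that $\bbE T_w^n$ is $n!$ times the value at $0$ of the $n$-th iterate of $h\mapsto G(wh)$ applied to $1$. Thus $\bbE T_w^n\le n!\norm{Gw}_\infty^n$ and
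\[
	\bbE T_w^n=n!\,\langle k_w,K_w^{n-2}g_w\rangle=n!\int x^{n-2}\,\pi(\mathrm dx)\qquad(n\ge2),
\]
where $\pi$ is the spectral measure of $K_w$ for the pair $(k_w,g_w)$. This is a finite signed measure on $[0,\norm{K_w}]$. Summing the power series gives
\[
	\bbE\big[T_w^2e^{-zT_w}\big]=\int\frac{2}{(1+zx)^3}\,\pi(\mathrm dx)
\]
for small $z>0$, and then for all $z>0$ by analytic continuation. Letting $z\to\infty$ shows that $\pi(\{0\})=0$. For $x>0$ the integrand is the Laplace transform of $t\mapsto t^2x^{-3}e^{-t/x}$. Therefore the law of $T_w$ has the density $\int x^{-3}e^{-t/x}\,\pi(\mathrm dx)$ on $(0,\infty)$, and integration yields the claim.
\end{proof}

In particular, $F_t(1)=p(t)$. For $v\in X$ put $\sigma(v):=\int v\varphi^2$, so that $|\sigma(v)|\le C\norm{v}_X$. We denote the largest eigenvalue of $K_{1+v}$ by $1/\lambda(v)$ whenever it is positive. Since $\norm{\varphi}_H^2=\lambda$, testing with $\varphi$ gives the P\'olya--Szeg\H{o} bound
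\begin{equation}\label{eq:rayleigh}
	\lambda(v)\le\frac{\lambda}{1+\sigma(v)}\qquad\text{if }\sigma(v)\ge0 .
\end{equation}

\begin{lemma}\label{lem:expansion}
There exist constants $\eta_0,C_1>0$ and bounded linear functionals $L_t$ on $X$, $t\ge1$, such that $t\mapsto L_tv$ is continuous for each $v$ and the following holds.
\begin{enumerate}[\upshape (a)]
	\item As $v\to0$ we have $F_t(1+v)=p(t)+L_tv+O(\norm{v}_X^2)$, locally uniformly in $t\ge1$.
	\item If $\norm{v}_X\le\eta_0$ and $\sigma(v)\ge0$, then for all $t\ge1$
	\[
		F_t(1+v)\ge p(t)+L_tv-C_1e^{-\lambda t}\big(\norm{v}_X^2+t\,\sigma(v)\norm{v}_X\big).
	\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $K_1$ has the simple eigenvalue $1/\lambda$, and the rest of its spectrum lies in $[0,1/\lambda_2]$, where $\lambda_2>\lambda$ is the second Dirichlet eigenvalue. Fix $\mu\in(\lambda,\lambda_2)$ and $\chi\in C_c^\infty((-\infty,1/\mu))$ with $\chi=1$ near $[0,1/\lambda_2]$. If $\norm{v}_X$ is small, then $1/\lambda(v)$ is a simple eigenvalue of $K_{1+v}$ which is larger than $1/\mu$, and $\chi=1$ on the rest of the spectrum. With the corresponding spectral projection $\Pi_v$ we can write
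\[
	F_t(1+v)=\alpha(v)e^{-\lambda(v)t}+R_t(v),
\]
where
\[
	\alpha(v):=\lambda(v)^2\langle k_{1+v},\Pi_vg_{1+v}\rangle,\qquad R_t(v):=\langle k_{1+v},(\chi\Phi_t)(K_{1+v})g_{1+v}\rangle .
\]
By the perturbation theory of isolated simple eigenvalues \cite[Chapter~VII]{Kato}, the functions $\lambda(\cdot)$ and $\alpha(\cdot)$ are analytic near $0$, and
\[
	\lambda(v)=\lambda-\lambda\sigma(v)+O(\norm{v}_X^2),\qquad \alpha(v)=\alpha_0+\alpha'v+O(\norm{v}_X^2)
\]
for a bounded linear functional $\alpha'$. Here $\alpha_0=\lim_{t\to\infty}e^{\lambda t}p(t)>0$.

Next we expand $R_t$. For $t\ge1$ the derivatives of $\chi\Phi_t$ up to order four vanish outside $(0,1/\mu)$, and on this interval they are bounded by $Ct^4x^{-10}e^{-t/x}\le Ce^{-\lambda t}$. Consequently,
\[
	\int_\bbR(1+s^2)\,\big|\widehat{\chi\Phi_t}(s)\big|\dx s\le Ce^{-\lambda t}.
\]
For bounded self-adjoint $K$ and $V$, Duhamel's formula shows that $e^{is(K+V)}-e^{isK}$ is the sum of a term which is linear in $V$, of norm at most $|s|\norm{V}$, and a remainder of norm at most $s^2\norm{V}^2/2$. Recall that $K_w$, $g_w$ and $k_w$ are linear in $w$. Fourier inversion thus gives
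\[
	\big|R_t(v)-R_t(0)-R_t'v\big|\le Ce^{-\lambda t}\norm{v}_X^2\qquad(t\ge1)
\]
for small $v$, with bounded linear functionals $R_t'$ that depend continuously on $t$. This proves (a) with
\[
	L_tv:=\big(\alpha'v+\alpha_0\lambda t\,\sigma(v)\big)e^{-\lambda t}+R_t'v .
\]

For (b), write $\sigma=\sigma(v)\ge0$ and choose $\eta_0$ so small that $\alpha(v)>0$. By \eqref{eq:rayleigh} and $e^x\ge1+x$,
\begin{align*}
	\alpha(v)e^{(\lambda-\lambda(v))t}&\ge\alpha(v)+\frac{\alpha(v)}{1+\sigma}\lambda t\sigma\\
	&\ge\alpha_0+\alpha'v-C\norm{v}_X^2+\big(\alpha_0-C\norm{v}_X\big)\lambda t\sigma .
\end{align*}
Multiplying by $e^{-\lambda t}$ and adding the expansion of $R_t$ yields the assertion.
\end{proof}

The linear term is positive, and near the boundary it is larger than the change of the eigenvalue alone would suggest.

\begin{lemma}\label{lem:linear}
There exists $c_1>0$ with the following property. If $v$ is continuous, $|v|\le\mathrm{const}\cdot\ell^2$, and all means of $v$ over circles centred at $0$ are non-negative, then
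\[
	L_tv\ge c_1e^{-\lambda t}\Big(\int v\varphi+t\int v\varphi^2\Big)\qquad\text{for all }t\ge4 .
\]
\end{lemma}

\begin{proof}
The function $F_t$ is invariant under rotations of its argument, and hence so is its derivative $L_t$. By averaging we may thus assume that $v$ is radial and non-negative.

Let $h\in C_c((1,\infty))$ be non-negative. Since $T_{1+sv}=\tau+sT_v$ for $s>0$, Lemma~\ref{lem:representation} gives
\[
	\int h(t)\,\frac{F_t(1+sv)-p(t)}{s}\dx t=\bbE\Big[\frac1s\int_\tau^{\tau+sT_v}h(t)\dx t\Big].
\]
Let $s\downarrow0$. Using Lemma~\ref{lem:expansion}(a) on the left, and dominated convergence and the Markov property on the right, we obtain
\[
	\int h(t)L_tv\dx t=\bbE[T_vh(\tau)]=\int v(y)\int_0^\infty q_r(0,y)\,\bbE_y[h(r+\tau)]\dx r\dx A(y).
\]
Hence $L_tv=\int v\kappa_t$ for almost every $t>1$, where $\kappa_t(y):=\bbE_y[q_{t-\tau}(0,y);\tau<t]$.

By \eqref{eq:disc} we have $\kappa_t(y)\ge ce^{-\lambda t}\varphi(y)\,\bbE_y[e^{\lambda\tau};\tau\le t-1]$. Moreover, $\inf_y\bbP_y(\tau\le1)>0$, so the Markov property and \eqref{eq:disc} give
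\[
	\bbP_y(n<\tau\le n+1)\ge c\,\bbP_y(\tau>n)\ge ce^{-\lambda n}\varphi(y)\qquad(n\ge1).
\]
Summing over $1\le n\le t-2$ and adding the contribution of $\{\tau\le1\}$, we find $\bbE_y[e^{\lambda\tau};\tau\le t-1]\ge c(1+t\varphi(y))$ for $t\ge4$. This proves the estimate for almost every $t\ge4$, and by continuity for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Set $w:=a^2$, $v:=w-1$ and $b:=a-1$, and abbreviate $\sigma:=\int v\varphi^2$ and $\rho:=\int v\varphi$. We have $v=2b+b^2$, and $b$ has non-negative circular means. So $v$ has non-negative circular means, too, and
\[
	\int b^2\varphi\le\rho\le C_M,\qquad N(a)=\int b^2\varphi^2\le\sigma\le C_M .
\]
Further, $|v|\le(M+1)\ell\,|b|$. Since $\ell^2\delta\to0$ at the boundary, for each $\gamma>0$ there is a constant $C_{M,\gamma}$ such that $(M+1)^2\ell^2\delta^2\le\gamma\varphi+C_{M,\gamma}\varphi^2$. Therefore
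\begin{equation}\label{eq:absorb}
	\norm{v}_X^2\le\gamma\rho+C_{M,\gamma}\sigma .
\end{equation}
Let $\eta:=\min\{\eta_0,c_1/(4C_1)\}$. We distinguish two cases.

\emph{Case 1: $\norm{v}_X\le\eta$.} We combine the three lemmas with \eqref{eq:absorb} for $\gamma=c_1/C_1$. For $t\ge4$ this gives
\begin{align*}
	e^{\lambda t}\big(\bbP(T_w>t)-p(t)\big)&\ge c_1(\rho+t\sigma)-C_1(\gamma\rho+C_{M,\gamma}\sigma)-C_1\eta\,t\sigma\\
	&\ge\big(\tfrac34c_1t-C_1C_{M,\gamma}\big)\sigma .
\end{align*}
If also $t\ge4C_1C_{M,\gamma}/c_1$, the last expression is at least $c_1t\sigma/2$. As $p(t)\le Ce^{-\lambda t}$ and $\sigma\ge N(a)$, the assertion follows.

\emph{Case 2: $\norm{v}_X>\eta$.} Since $\rho\le C_M$, inequality \eqref{eq:absorb} with a sufficiently small $\gamma$ shows that $\sigma\ge\sigma_M$ for a constant $\sigma_M>0$ which depends only on $M$.

Let $\psi$ be a principal eigenvector of $K_w$ with $\norm{\psi}_H=1$. We may take $\psi\ge0$, since the Rayleigh quotient does not change when we pass to the modulus. Then $\psi=\lambda(v)G(w\psi)$ with $\lambda(v)\le\lambda$, and $\norm{w\psi}_{L^4}\le C_M$. Elliptic regularity yields $\psi\in W^{2,4}(\bbD)\subseteq C^1(\overline\bbD)$ and $\psi\le C_M\delta$. Hence
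\[
	1=\lambda(v)\int w\psi^2\le C_M\lambda(v)\int G(0,\cdot)\,w\psi=C_M\psi(0),
\]
so $\psi(0)\ge c_M\norm{\psi}_\infty$.

Put $A_s:=\int_0^{s\wedge\tau}w(B_r)\dx r$. Since $\psi$ is the potential of $\lambda(v)w\psi$, the process $\psi(B_{s\wedge\tau})+\lambda(v)\int_0^s\psi(B_r)\dx A_r$ is a continuous martingale. By the product rule, $e^{\lambda(v)A_s}\psi(B_{s\wedge\tau})$ is a local martingale. We stop it when $A$ first exceeds $t$. The stopped process is bounded, and its terminal value is $0$ on $\{T_w\le t\}$. Thus $\psi(0)\le e^{\lambda(v)t}\norm{\psi}_\infty\bbP(T_w>t)$, and \eqref{eq:rayleigh} gives
\[
	\bbP(T_w>t)\ge c_Me^{-\lambda t}\exp\Big(\frac{\lambda t\sigma}{1+\sigma}\Big).
\]
Since $\sigma_M\le\sigma\le C_M$, the right-hand side exceeds $(1+t\sigma)p(t)$ for all $t$ beyond a time which depends only on $M$.
\end{proof}

\subsection{Holomorphic functions}

We measure the distance of $f$ from the Euclidean motions by
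\[
	d(f):=\int\min\big\{1,\big|\log|f'|\big|\big\}^2\,\delta^2\ \in[0,\pi].
\]
Note that $d(f)=0$ if and only if $f'$ is a constant of modulus one. We can now state our main result.

\begin{theorem}\label{thm:main}
There exist absolute constants $t_0,c_0>0$ such that every holomorphic function $f$ on $\bbD$ with $|f'(0)|=1$ satisfies
\[
	\bbP(\nu(f)>t)\ge\big(1+c_0\,t\,d(f)\big)\,\bbP(\tau>t)\qquad\text{for all }t\ge t_0 .
\]
In particular, Davis' inequality \eqref{eq:davis} holds for all $t\ge t_0$, and it is strict unless $f$ is affine.
\end{theorem}

Schlicht functions satisfy $|f'|\le2\delta^{-3}$ by the distortion theorem, so for them only the first paragraph of the proof below is needed. In general we cut off $f$ at the first circle on which a bound of this type breaks down. The loss caused by the cut-off is compensated by the following lemma. We write $D(z,r)$ for the open disc with centre $z$ and radius $r$.

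\begin{lemma}\label{lem:trap}
There exist absolute constants $\Lambda\ge2$ and $\theta\in(0,1)$ with the following property. Let $f$ be holomorphic on $\bbD$, let $z_0\in\bbD$ and $\varepsilon:=\delta(z_0)$, and assume that $|f'(z_0)|\ge\Lambda\varepsilon^{-3}$. Then
\[
	\bbP_x(\nu(f)>t)\ge\theta e^{-\lambda t/2}\qquad\text{whenever }|x-z_0|\le\varepsilon/4\text{ and }t>0 .
\]
\end{lemma}

\begin{proof}
Fix $x$ with $|x-z_0|\le\varepsilon/4$. Let $U:=D(z_0,\varepsilon/2)$ and $R:=\Lambda\varepsilon^{-2}/16$, where $\Lambda$ will be chosen at the end. By Cauchy's estimate there is a point $z_1$ with $|z_1-z_0|=\varepsilon/8$ and $|f(z_1)-f(x)|\ge2R$. By the maximum principle, the component of $\{z\in U:|f(z)-f(x)|>R\}$ which contains $z_1$ is not relatively compact in $U$. It therefore contains a path which crosses the annulus $\{\varepsilon/8<|z-z_0|<3\varepsilon/8\}$.

Brownian motion started at $x$ reaches the circle $\{|z-z_0|=\varepsilon/4\}$ before it leaves $U$. From there, with an absolute probability $c_2>0$, it traces a loop inside the annulus which separates the two boundary circles, before leaving $U$. On this event it meets the path.

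By L\'evy's theorem \cite[Chapter~7]{MP}, $f(B_s)-f(x)=W_{A_s}$ for a planar Brownian motion $W$ started at $0$, where $A_s=\int_0^s|f'(B_r)|^2\dx r$. For $s_*:=c_2R^2/4$, Doob's inequality gives
\[
	\bbP\Big(\sup_{s\le s_*}|W_s|>R\Big)\le\frac{2s_*}{R^2}=\frac{c_2}2 .
\]
So, with probability at least $c_2/2$, the clock $A$ exceeds $s_*$ before $B$ leaves $U$. From $\partial U$, the motion returns to $\overline{D(z_0,\varepsilon/4)}$ before leaving $D(z_0,\varepsilon)\subseteq\bbD$ with probability $1/2$. Put $\theta:=c_2/4$. Iterating by means of the strong Markov property, we get $\bbP_x(\nu(f)>ns_*)\ge\theta^n$ for all $n\ge1$, and hence $\bbP_x(\nu(f)>t)\ge\theta^{1+t/s_*}$. Since $s_*\ge c_2\Lambda^2/1024$, we can choose $\Lambda$ so large that $\log(1/\theta)/s_*\le\lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda$ and $\theta$ be as in Lemma~\ref{lem:trap} and set $M:=3+\log\Lambda$. From now on $M$ is an absolute constant, and ``for large $t$'' means ``for all $t$ beyond an absolute constant''. Suppose first that $|f'|\le\Lambda\delta^{-3}$ on $\bbD$. The function $a:=(1+\log|f'|)_+$ is continuous and subharmonic, with $a(0)=1$ and $a\le M\ell$, so Theorem~\ref{thm:weights} applies to it. We have $a\le|f'|$, and hence $\nu(f)\ge T_{a^2}$. We also have $|a-1|\ge\min\{1,|\log|f'||\}$, and hence $N(a)\ge c\,d(f)$. This proves the theorem in this case.

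Otherwise there is a smallest $r\in(0,1)$ such that $|f'(z_0)|=\Lambda(1-r)^{-3}$ for some $z_0$ with $|z_0|=r$. Put $\varepsilon:=1-r$, let $\tau_r$ be the exit time from $r\bbD$, and consider the arc
\[
	I:=\{z_0e^{i\beta}:|\beta|\le\varepsilon/4\}.
\]
Then $\bbP(B_{\tau_r}\in I)=\varepsilon/(4\pi)$, and Lemma~\ref{lem:trap} applies to every $x\in I$. We again distinguish two cases.

\emph{Case 1: $\varepsilon\ge e^{-\lambda t/4}$.} The strong Markov property at $\tau_r$ gives
\[
	\bbP(\nu(f)>t)\ge\frac{\theta\varepsilon}{4\pi}e^{-\lambda t/2}\ge\frac{\theta}{4\pi}e^{-3\lambda t/4}.
\]
For large $t$ this exceeds $(1+\pi t)p(t)\ge(1+t\,d(f))p(t)$.

\emph{Case 2: $\varepsilon<e^{-\lambda t/4}$.} For large $t$ we then have $r\ge1/2$. The minimality of $r$ implies $|f'(rz)|\le\Lambda\delta(z)^{-3}$ on $\bbD$, so Theorem~\ref{thm:weights} applies to $a(z):=(1+\log|f'(rz)|)_+$. Let
\[
	T:=\int_0^{\tau_r}a(B_s/r)^2\dx s\ \le\ \nu(f).
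\]
Splitting according to whether $T>t$, and using the strong Markov property and Lemma~\ref{lem:trap}, we obtain
\begin{equation}\label{eq:split}
	\bbP(\nu(f)>t)\ge\bbP(T>t)+\theta e^{-\lambda t/2}\,\bbP(T\le t,\ B_{\tau_r}\in I).
\end{equation}

By Brownian scaling, $T$ has the law of $r^2T_{a^2}$. We have $t/r^2-t\le8t\varepsilon$ and $N(a)\le C$. Thus Theorem~\ref{thm:weights} and the bound on $p'$ in \eqref{eq:disc} show that, for large $t$,
\[
	\bbP(T>t)\ge\big(1+ctN(a)\big)p(t/r^2)\ge\big(1+ctN(a)\big)p(t)-Ct^2\varepsilon e^{-\lambda t}.
\]
To estimate the second term in \eqref{eq:split}, note that $T\le M^2\int_0^{\tau_r}\ell(B_s/r)^2\dx s$. This majorant has expectation at most $C$, and by rotation invariance it is independent of $B_{\tau_r}$. Markov's inequality therefore yields
\[
	\bbP(T>t,\ B_{\tau_r}\in I)\le\frac Ct\cdot\frac{\varepsilon}{4\pi},
\]
so $\bbP(T\le t,\ B_{\tau_r}\in I)\ge\varepsilon/(8\pi)$ for large $t$. Inserting both estimates into \eqref{eq:split} gives, for large $t$,
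\begin{align*}
	\bbP(\nu(f)>t)&\ge\big(1+ctN(a)\big)p(t)+\varepsilon\Big(\frac{\theta}{8\pi}e^{-\lambda t/2}-Ct^2e^{-\lambda t}\Big)\\
	&\ge\big(1+ctN(a)+t\varepsilon\big)p(t).
\end{align*}

It remains to compare $d(f)$ with $N(a)+\varepsilon$. On $r\bbD$ we have $\delta(y)^2\le2(r-|y|)^2+2\varepsilon^2$, and outside $r\bbD$ we have $\delta\le\varepsilon$. The substitution $y=rz$ thus shows that $d(f)\le CN(a)+2\pi\varepsilon^2$. This completes the proof.
\end{proof}

\begin{remark}
By McConnell's example, Theorem~\ref{thm:main} is false with $t_0=0$. Our proof does not rely on compactness of a family of functions, but we have not tried to extract a numerical value for $t_0$.
\end{remark}

\section{Applications}\label{sec:applications}

For a domain $\Omega\subseteq\bbC$ containing $0$, let $\tau_\Omega$ denote the exit time from $\Omega$ of Brownian motion started at $0$. Throughout this section, $t_0$ is the constant from Theorem~\ref{thm:main}.

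\subsection{General plane domains}

Since Theorem~\ref{thm:main} does not require univalence, it applies to covering maps. Let $\Omega$ omit at least two points of $\bbC$. Its \emph{hyperbolic radius} at $0$ is $|f'(0)|$, where $f:\bbD\to\Omega$ is a universal covering map with $f(0)=0$. For simply connected domains this is the conformal radius.

\begin{corollary}
Let $\Omega$ be a plane domain, of any connectivity, with hyperbolic radius $R$ at $0$. Then $\bbP(\tau_\Omega>t)\ge\bbP(\tau_{R\bbD}>t)$ for all $t\ge t_0R^2$, and the inequality is strict unless $\Omega=R\bbD$.
\end{corollary}

\begin{proof}
By scaling we may assume that $R=1$. By L\'evy's theorem, $f(B)$ is a time change of a Brownian motion which stays in $\Omega$ before time $\nu(f)$. Hence $\bbP(\tau_\Omega>t)\ge\bbP(\nu(f)>t)$, and Theorem~\ref{thm:main} applies. If $f$ is affine, then $\Omega=f(\bbD)=\bbD$.
\end{proof}

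\subsection{A coefficient estimate}

For schlicht functions the gain can be bounded below in terms of the second Taylor coefficient.

\begin{corollary}
There is an absolute constant $c>0$ such that every schlicht function $f(z)=z+a_2z^2+\dots$ satisfies
\[
	\bbP(\tau_{f(\bbD)}>t)\ge\big(1+c\,t\,|a_2|^2\big)\bbP(\tau>t)\qquad\text{for all }t\ge t_0 .
\]
\end{corollary}

\begin{proof}
The distortion theorem gives $|\log|f'||\le\log12$ on $\frac12\bbD$, so $d(f)\ge c\int_{\frac12\bbD}(\log|f'|)^2$. Since $\log f'(z)=2a_2z+\dots$, Parseval's identity shows that this integral is at least $c|a_2|^2$.
\end{proof}

\subsection{The Koebe domain}

Finally, we return to Davis' question about the largest schlicht domain. Let $\Omega_*:=\bbC\setminus(-\infty,-\frac14]$ be the image of $\bbD$ under the Koebe function $k(z)=z/(1-z)^2$. In view of \cite{Hayman} and Theorem~\ref{thm:main}, one might expect that $\Omega_*$ maximises the survival probability at all sufficiently large times. This is not the case.

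\begin{theorem}\label{thm:koebe}
For every $t>0$ there exists a bounded schlicht domain $\Omega$ such that $\bbP(\tau_\Omega>t)>\bbP(\tau_{\Omega_*}>t)$.
\end{theorem}

\begin{proof}
Let $u(x,s)$ be the probability that Brownian motion started at $x$ stays in $\Omega_*$ until time $s$, and put $S(s):=u(0,s)$. The function $-\partial_su$ is a non-negative solution of the heat equation on $\Omega_*\times(0,\infty)$. If it vanished at $(0,t)$, the strong maximum principle would give $u=1$ on $\Omega_*\times(0,t]$. This is impossible, since the slit is hit before time $t$ with positive probability. Hence $S'(t)<0$.

For $m>1$ the Pick function $z\mapsto m\,k^{-1}(k(z)/m)$ is schlicht. It maps $\bbD$ onto $\Omega_m:=m\bbD\setminus(-m,-d_m]$, where $k(-d_m/m)=-1/(4m)$. This relation means that $4d_m=(1+d_m/m)^2$. In particular $d_m\ge\frac14$, and therefore $4d_m\ge1+\frac1{2m}$.

Observe that $\Omega_m=(4d_m\Omega_*)\cap m\bbD$. By scaling and Doob's inequality,
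\begin{align*}
	\bbP(\tau_{\Omega_m}>t)&\ge S\Big(\frac{t}{(4d_m)^2}\Big)-\bbP\Big(\sup_{s\le t}|B_s|\ge m\Big)\\
	&\ge S\Big(t\big(1+\tfrac1{2m}\big)^{-2}\Big)-\frac{2t}{m^2}
	=S(t)+\frac{t\,|S'(t)|}{m}+o\Big(\frac1m\Big)
\end{align*}
as $m\to\infty$. So $\Omega=\Omega_m$ has the required property for all sufficiently large $m$.
\end{proof}

\end{document}
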